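\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs,enumitem}
\usepackage[margin=3cm]{geometry}
\setenumerate{label={\rm(\alph*)}}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bv}{\mathrm{BV}}
\newcommand{\sobo}{\mathrm W}
\newcommand{\lebe}{\mathrm L}
\newcommand{\hold}{\mathrm C}
\newcommand{\ball}{\mathrm B}
\newcommand{\Leb}{\mathscr L^n}
\newcommand{\FF}{\mathscr F}
\newcommand{\FR}{\overline{\mathscr F}_{u_0}}
\newcommand{\nn}{\mathbf n}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

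\begin{document}

\title[Sobolev regularity on BV beyond the thresholds]{Sobolev regularity on BV \\ beyond the ellipticity and gap thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that relaxed minimizers of convex vectorial integrals with $\hold^{1,1}$ Dirichlet data belong to $\sobo^{1,1}$ in two regimes which the local theory does not reach. On smooth convex domains, this holds for tangentially elliptic integrands of linear growth that are asymptotic to a norm. Neither radial symmetry nor any lower bound on the radial second derivative is needed, so the ellipticity exponent $\mu$ is arbitrary. On star-shaped domains, it holds for $\mu\leq2$ without any growth condition from above. The first result rests on a structure theorem for local minimizers: the singular part of the derivative is itself a gradient, and it splits into scalar functions of anisotropic least gradient.
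\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tablecontents

\section{Introduction}

A convex integral which controls only the $\lebe^1$-norm of the gradient has to be minimized in the space $\bv$. The first regularity question is then whether the singular part $\D^su$ of a minimizer vanishes. For the vectorial Dirichlet problem, the known answers restrict the integrand in two ways: the smallest eigenvalue of its Hessian must not decay too fast, and the largest one must not be too big \cite{BGS,BS13,Bil03,FGN}.

Neither restriction appears in the scalar theory of Hilbert and Haar, which produces Lipschitz minimizers for every convex integrand once the domain is uniformly convex and the data are smooth, see \cite[Ch.~1]{Giu03}. That theory depends on the comparison principle, which is not available for general systems. We show that, on the level of $\sobo^{1,1}$-regularity, each of the two restrictions can nevertheless be removed for systems with regular data.

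\subsection{Setting and relaxed minimizers}
Let $n\geq2$, $N\geq1$, and let $\Omega\subset\R^n$ be a bounded Lipschitz domain. Throughout, $F\in\hold^2(\R^{N\times n})$ is convex and satisfies, for some $\gamma>0$,
\begin{equation}\label{eq:coercive}
F(z)\geq\gamma|z|\qquad\text{for all }z\in\R^{N\times n}.
\end{equation}
It has \emph{linear growth} if also $F(z)\leq\Gamma(1+|z|)$. Dirichlet data $u_0\in\hold^{1,1}$ are understood as compactly supported maps $\R^n\to\R^N$ with Lipschitz gradient. We put $\FF[v]\coloneqq\int_\Omega F(\nabla v)\dd x$ and, for $u\in\bv(\Omega;\R^N)$,
\begin{equation}\label{eq:LSM}
\FR[u]\coloneqq\inf\Big\{\liminf_{j\to\infty}\FF[v_j]\colon\ v_j\in u_0+\hold_c^\infty(\Omega;\R^N),\ v_j\stackrel{*}{\rightharpoonup}u\text{ in }\bv(\Omega;\R^N)\Big\}.
\end{equation}
A \emph{relaxed minimizer} is a minimizer of $\FR$ over $\bv(\Omega;\R^N)$. If $F(z)\leq\Gamma(1+|z|^q)$, then \eqref{eq:LSM} is the Lebesgue--Serrin--Marcellini extension studied by Beck, Gmeineder and Sch\"affner, see \cite[Lem.~4.1]{BGS}.

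\subsection{Main results, context and strategy of proof}
The existing theory is phrased in terms of $(\mu,q)$-ellipticity,
\begin{equation}\label{eq:muq}
\lambda(1+|z|^2)^{-\frac\mu2}|\xi|^2\leq\langle\nabla^2F(z)\xi,\xi\rangle\leq\Lambda(1+|z|^2)^{\frac{q-2}2}|\xi|^2 .
\end{equation}
For linear growth and $q=1$, Bildhauer \cite{Bil03} and Beck and Schmidt \cite{BS13} obtained $\sobo^{1,1}$-regularity if $\mu<1+\frac2n$, and for locally bounded minimizers if $\mu\leq3$. Fu{\ss}angel, Gmeineder and Nguyen \cite{FGN} recently removed the boundedness assumption, and Gmeineder \cite{Gme26} constructed a minimizer with an interior jump for every $\mu>3$. For $q>1$, the endpoint case of Marcellini's $(p,q)$-growth problems \cite{Mar89}, the main theorem of \cite{BGS} gives $\sobo^{1,1}$-regularity under the conditions
\begin{equation}\label{eq:BGS}
q+\mu<2+\tfrac2{n-1},\qquad\mu<1+\tfrac2n\ \text{ if }n\geq3,\qquad\mu\leq2\ \text{ if }n=2.
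\end{equation}

In the standard examples of linear growth, only the radial eigenvalue of $\nabla^2F(z)$ decays faster than $1/|z|$. Let $\xi^{\perp z}$ be the component of $\xi$ orthogonal to $z$. We call $F$ \emph{tangentially elliptic} if it has linear growth and there are $0<\lambda\leq\Lambda$ and $R\geq1$ such that, for all $\xi$,
\begin{equation}\label{eq:tang}
\langle\nabla^2F(z)\xi,\xi\rangle\leq\Lambda\frac{|\xi|^2}{1+|z|}\ \text{ for all }z,\qquad
\langle\nabla^2F(z)\xi,\xi\rangle\geq\lambda\frac{|\xi^{\perp z}|^2}{|z|}\ \text{ for }|z|\geq R.
\end{equation}
We write $H(z)\coloneqq\lim_{t\to\infty}F(tz)/t$ for the recession function. We say that $F$ is \emph{asymptotic to a norm} if
\begin{equation}\label{eq:asym}
H\text{ is even and $\hold^2$ away from }0,\qquad t\,\nabla^2F(tz)\xrightarrow{t\to\infty}\nabla^2H(z)\ \text{ uniformly for }|z|=1.
\end{equation}

\begin{theorem}[Sobolev regularity without ellipticity threshold]\label{thm:main}
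Let $\Omega\subset\R^n$ be a bounded convex domain with smooth boundary, and let $F$ be tangentially elliptic and asymptotic to a norm. Then, for any $u_0\in\hold^{1,1}$, every relaxed minimizer belongs to $\sobo^{1,1}(\Omega;\R^N)$.
\end{theorem}

If $F$ is strictly convex, it follows that relaxed minimizers are unique up to additive constants. The theorem applies, for instance, to all finite sums
\[
F(z)=\sum\nolimits_if_i(|A_iz|),
\]
where the $A_i$ are invertible linear maps of $\R^{N\times n}$ and the $f_i\in\hold^2(\R)$ are even, positive, convex and of linear growth, with $tf_i''(t)\to0$ as $t\to\infty$. Here $f_i''$ may decay like $t^{-\mu}$ with any $\mu>1$, decay exponentially, or have compact support.

Our second result removes the upper bound in \eqref{eq:muq}.

\begin{theorem}[Sobolev regularity without gap condition]\label{thm:main2}
Let $\Omega$ be star-shaped with respect to a ball, and let $F$ satisfy the lower bound in \eqref{eq:muq} with some $\mu\leq2$. No bound on $F$ or $\nabla^2F$ from above is assumed. Then, for any $u_0\in\hold^{1,1}$, there is exactly one relaxed minimizer. It belongs to $u_0+\sobo_0^{1,1}(\Omega;\R^N)$ and minimizes $\FF$ in this class.
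\end{theorem}

This covers every $\mu$ allowed in \eqref{eq:BGS}, together with every $q<\infty$, in all dimensions.

The proof of Theorem~\ref{thm:main} requires a description of $\D^su$ in the situations where it does not vanish. We call $u\in\bv(\Omega;\R^N)$ a \emph{local minimizer} if $F(\D u)(\Omega)\leq F(\D v)(\Omega)$ whenever $u-v\in\bv(\Omega;\R^N)$ has compact support; see Section~\ref{sec:measures} for the notation.

\begin{theorem}[Structure of the singular part]\label{thm:structure}
Let $\Omega$ be simply connected, let $F$ be tangentially elliptic, and let $u\in\bv(\Omega;\R^N)$ be a local minimizer.
\begin{enumerate}
\item\label{it:grad} We have $u=u^{\rm ac}+u^s$ with $u^{\rm ac}\in\sobo^{1,1}(\Omega;\R^N)$ and $\D u^s=\D^su$.
\item\label{it:lam} There are a finite Borel measure $\kappa$ on $\Sp^{N-1}$ and scalar functions $v_a\in\bv(\Omega)$ with
\begin{equation}\label{eq:split}
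\D^su=\int a\otimes\D v_a\dd\kappa(a),\qquad|\D^su|=\int|\D v_a|\dd\kappa(a),
\end{equation}
such that, for $\kappa$-a.e.\ $a$, $v_a$ is a local minimizer for the integrand $H_a\coloneqq H(a\otimes\cdot)$.
\end{enumerate}
\end{theorem}

By the coarea argument of Bombieri, De Giorgi and Giusti \cite{BDG}, $\D^su$ is thus a superposition of boundaries of least anisotropic area, and the direction $a$ is constant along each of them. Without hypotheses on the data or the domain, such singular parts do occur, see Section~\ref{sec:appendix}. We now describe the three ingredients of the proofs and their origins.

\smallskip
(a) \textbf{Jensen gaps.} We measure the oscillation of $\D u$ at scale $h$ by the defect in Jensen's inequality for its mollification. The dilation familiar from approximation results on star-shaped sets (see, e.g., \cite{KRS}) bounds this defect by $Ch$ for every convex $F$. For $\mu\leq2$, a singular part would make it larger, and this gives Theorem~\ref{thm:main2}. Symmetric inner variations, in the spirit of Chambolle and \L asica \cite{CL}, give the interior bound $Ch^2$ under \eqref{eq:tang}.

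\smallskip
(b) \textbf{Curl-free pieces of $\D^su$.} For the Neumann problem with radial integrands, Beck, Bul\'i\v cek and Gmeineder \cite{BBG} showed that the pointwise limit of the approximating gradients is curl-free; see also \cite{BBMS} for asymptotically radial problems. Their $\mu$-independent result is the closest precursor of Theorem~\ref{thm:structure}\ref{it:grad}. It does not apply to the Dirichlet problem, where discarding $u^s$ changes the boundary values. Writing $\D^su=a\otimes\nu\,|\D^su|$, we prove more, namely that $f(a)\nu|\D^su|$ is curl-free for \emph{every} odd $f$. The fields used for this resemble the entropies of \cite{DKMO}.

\smallskip
(c) \textbf{The singular flux through the boundary.} Near $\partial\Omega$, only tangential second derivatives can be estimated. They suffice to transport the size of the tangential gradient inwards from the boundary, by a renormalization in the sense of \cite{DL}. The transport degenerates where the gradient is almost normal, and we compensate for this by a weight built from the normal stress. It follows that $\D^su$ can meet $\partial\Omega$ only tangentially. In a convex domain this is impossible for the minimal hypersurfaces from Theorem~\ref{thm:structure}, as we show with a test field of the type used by Solomon and White \cite{SW}. This field depends on $a$, which is why \eqref{eq:split} is needed.

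\begin{rem}[Scope and comparison]
The results of \cite{BGS,FGN} are local and allow for rough data, and \cite{BGS} also gives higher integrability; they are not contained in ours. Theorem~\ref{thm:main} does not cover $\mu$-elliptic integrands which degenerate in non-radial directions as well. Nor does it assert that the data are attained, which for anisotropic systems may fail even on uniformly convex domains by work of Meyer \cite{Mey}. For results by barrier methods, see \cite{BBM} for radial integrands and \cite{BF26} for scalar problems with $\mu\leq3$. Section~\ref{sec:appendix} shows that Theorem~\ref{thm:main} fails on non-convex domains and for H\"older data, and that Theorem~\ref{thm:main2} fails for every $\mu>2$.
\end{rem}

\subsection{Structure of the paper}
Section~\ref{sec:prelims} contains notation and elementary estimates, and Section~\ref{sec:gaps} the two bounds for the Jensen gap. Theorem~\ref{thm:structure} is proved in Section~\ref{sec:structure}. Sections~\ref{sec:main} and~\ref{sec:main2} give the proofs of Theorems~\ref{thm:main} and~\ref{thm:main2}, and the Appendix collects the examples.

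\section{Preliminaries}\label{sec:prelims}

\subsection{General notation}
Matrices carry the Hilbert--Schmidt inner product, and $\hat z\coloneqq z/|z|$. For vector fields $X,Y$ we write $\partial_X\coloneqq X\cdot\nabla$ and $\curl Y\coloneqq(\partial_iY_l-\partial_lY_i)_{i,l}$. The divergence of a matrix field is taken row-wise. The letters $c,C>0$ denote constants which may change from line to line.

We fix a radial mollifier of the form $\rho=\tilde\rho^4$ with $\tilde\rho\in\hold_c^\infty(\ball_1(0))$, so that $|\nabla\rho|^2\leq C\rho^{3/2}$, and put $\rho_h\coloneqq h^{-n}\rho(\cdot/h)$.

\subsection{Functions of bounded variation and functionals of measures}\label{sec:measures}
For $w\in\bv(U;\R^N)$, we write $\D w=\nabla w\,\Leb+\D^sw$. By Alberti's theorem \cite{Alb},
\begin{equation}\label{eq:alberti}
\D^sw=a\otimes\nu\,|\D^sw|\qquad\text{with Borel maps }a\colon U\to\Sp^{N-1},\ \nu\colon U\to\Sp^{n-1}.
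\end{equation}
By \cite[Thm.~2.56, Lem.~3.76]{AFP},
\begin{equation}\label{eq:density}
\limsup_{r\to0}r^{1-n}|\D w|(\ball_r(x))<\infty\qquad\text{for }|\D w|\text{-a.e. }x.
\end{equation}
For an integrand $\Psi$ with recession function $\Psi^\infty$, we use the measure
\[
\Psi(\D w)\coloneqq\Psi(\nabla w)\Leb+\Psi^\infty(a\otimes\nu)|\D^sw|.
\]
By Reshetnyak's lower semicontinuity theorem \cite[Thms.~2.34, 2.38]{AFP}, $w\mapsto\Psi(\D w)(U)$ is sequentially weak* lower semicontinuous in two cases: if $\Psi\geq0$ is convex, where $\Psi^\infty=\infty$ is allowed, and if $\Psi=\Psi(x,z)\geq0$ is continuous, and convex and $1$-homogeneous in $z$.

Put $z_h\coloneqq\rho_h*\D w$ and $p_h\coloneqq\rho_h*|\D w|$. Let $\Psi$ be continuous and such that $\Psi(tz)/t$ converges uniformly for $|z|=1$. Reshetnyak's continuity theorem \cite[Thm.~2.39]{AFP}, applied to the mollifications of $(\Leb,\D w)$, gives as $h\to0$
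\begin{equation}\label{eq:moll}
\Psi(z_h)\Leb\stackrel{*}{\rightharpoonup}\Psi(\D w)\ \text{ locally in }U,\qquad 0\leq p_h-|z_h|\to0\ \text{ in }\lebe^1_{\rm loc}(U).
\end{equation}

If $F(\D w)$ is locally finite, we define the \emph{Jensen gap} $J_h\coloneqq\rho_h*F(\D w)-F(z_h)$. In terms of
\[
\mathcal B_{\bar z}(z)\coloneqq F(z)-F(\bar z)-\langle\nabla F(\bar z),z-\bar z\rangle=\int_0^1(1-t)\big\langle\nabla^2F(\bar z+t\xi)\xi,\xi\big\rangle\dd t,\qquad\xi=z-\bar z,
\]
it can be written as
\begin{equation}\label{eq:gap}
J_h(x)=\int\rho_h(x-y)\dd\big[\mathcal B_{z_h(x)}(\D w)\big](y)\geq0.
\end{equation}

\subsection{Miscellaneous estimates}

\begin{lem}\label{lem:bregman}
\begin{enumerate}
\item\label{it:B1} Under \eqref{eq:tang}, if $|\bar z|\geq2R$, then
\[
\mathcal B_{\bar z}(z)\geq c\,\frac{|z^{\perp\bar z}|^2}{|z|+|\bar z|}\qquad\text{and}\qquad\mathcal B^\infty_{\bar z}(z)\geq c\,\frac{|z^{\perp\bar z}|^2}{|z|}.
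\]
\item\label{it:B2} Under the lower bound in \eqref{eq:muq} with $\mu\leq2$, if $L\geq1$ and $|z-\bar z|\geq L(1+|z|)$, then $\mathcal B_{\bar z}(z)\geq\frac\lambda4\log L$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\xi=z-\bar z$ and $z_t=\bar z+t\xi$.

On \ref{it:B1}. For $0\leq t\leq|\bar z|/(2|z|+2|\bar z|)$ we have $\frac12|\bar z|\leq|z_t|\leq\frac32|\bar z|$. Moreover, $|z_t||\xi^{\perp z_t}|=|\bar z||z^{\perp\bar z}|$, as both sides equal the area spanned by $\bar z$ and $\xi$. Integrating \eqref{eq:tang} over these $t$ gives the first inequality. The second one follows by passing to recession functions.

On \ref{it:B2}. If $1-t\geq1/L$, then $1+|z_t|\leq1+|z|+(1-t)|\xi|\leq2(1-t)|\xi|$. Hence $\mathcal B_{\bar z}(z)\geq\frac\lambda4\int_0^{1-1/L}(1-t)^{-1}\dd t$.
\end{proof}

\begin{lem}\label{lem:H}
Assume \eqref{eq:tang} and \eqref{eq:asym}. Then, for all unit matrices $\zeta,\zeta'$ and all $\xi$,
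\begin{gather}
\lambda|\xi^{\perp\zeta}|^2\leq\langle\nabla^2H(\zeta)\xi,\xi\rangle\leq\Lambda|\xi^{\perp\zeta}|^2,\label{eq:H2}\\
\tfrac\lambda2|\zeta'-\zeta|^2\leq H(\zeta')-\langle\nabla H(\zeta),\zeta'\rangle\leq\tfrac\Lambda2|\zeta'-\zeta|^2.\label{eq:H1}
\end{gather}
Moreover, as $k\to\infty$,
\[
\omega(k)\coloneqq\sup_{|z|\geq k}\Big(|\nabla F(z)-\nabla H(z)|+|z|\langle\nabla^2F(z)\hat z,\hat z\rangle\Big)\to0.
\]
\end{lem}

\begin{proof}
Since $\nabla^2H(\zeta)\zeta=0$, \eqref{eq:H2} is the limit of \eqref{eq:tang}. Hence $H-\lambda|\cdot|$ and $\Lambda|\cdot|-H$ are convex, which gives \eqref{eq:H1}. The convex functions $F(t\,\cdot)/t$ converge to $H$, so their gradients converge uniformly on the unit sphere. The second term in $\omega$ tends to zero by \eqref{eq:asym}.
\end{proof}

\section{On the relaxed functional and the Jensen gap}\label{sec:gaps}

For $u\in\bv(\Omega;\R^N)$, let $\bar u$ be its extension to $\R^n$ by $u_0$. The measure $F(\D\bar u)$ then contains the usual boundary penalization \cite{GMS}. As a by-product, the next proposition gives the integral representation discussed in \cite[Sec.~7.1]{BGS} in our setting, for all $q$.

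\begin{prop}[Global bound]\label{prop:global}
Let $\Omega$ be star-shaped with respect to a ball and $u_0\in\hold^{1,1}$. Then
\begin{equation}\label{eq:rep}
\FR[u]=F(\D\bar u)(\overline\Omega)\qquad\text{for all }u\in\bv(\Omega;\R^N).
\end{equation}
Relaxed minimizers exist. For each of them, the Jensen gap of $\bar u$ satisfies
\begin{equation}\label{eq:global}
\int_{\Omega+\ball_h(0)}J_h\dd x\leq Ch\qquad\text{for all small }h>0.
\end{equation}
\end{prop}

\begin{proof}
Lower semicontinuity on a ball containing $\overline\Omega$ gives `$\geq$' in \eqref{eq:rep}. Now assume that $F(\D\bar u)(\overline\Omega)<\infty$ and that $\Omega$ is star-shaped with respect to $\ball_r(0)$. Put $\ell\coloneqq1-h/r$, so that $\ell\Omega+\ball_h(0)\subset\Omega$, and
\[
w_h(x)\coloneqq u_0(x)+\ell^2\big(\rho_h*(\bar u-u_0)\big)(x/\ell).
\]
Then $w_h\in u_0+\hold_c^\infty(\Omega;\R^N)$ and $w_h\stackrel{*}{\rightharpoonup}u$. Since $\nabla u_0$ is Lipschitz,
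\[
\nabla w_h(x)=\ell z_h(x/\ell)+(1-\ell)\xi_h(x)\qquad\text{with }|\xi_h|\leq C\text{ in }\Omega.
\]
Convexity yields $F(\nabla w_h(x))\leq F(z_h(x/\ell))+Ch$. We integrate over $\Omega$, and use that $\ell^{-1}\Omega+\ball_h(0)\subset\ell^{-2}\Omega$ and $\Leb(\ell^{-2}\Omega\setminus\Omega)\leq Ch$. This gives
\begin{equation}\label{eq:dilate}
\FF[w_h]+\int_{\ell^{-1}\Omega}J_h\dd x\leq\int_{\ell^{-1}\Omega}\rho_h*F(\D\bar u)\dd x+Ch\leq F(\D\bar u)(\overline\Omega)+Ch,
\end{equation}
and \eqref{eq:rep} follows. By \eqref{eq:coercive} and lower semicontinuity, minimizers exist. For a minimizer we have $\FF[w_h]\geq F(\D\bar u)(\overline\Omega)$, and so \eqref{eq:dilate} implies \eqref{eq:global}.
\end{proof}

In particular, relaxed minimizers are local minimizers.

\begin{prop}[Interior bound]\label{prop:local}
Let $F$ be tangentially elliptic, $u$ a local minimizer and $K\subset\Omega$ compact. Then the Jensen gap of $u$ satisfies $\int_KJ_h\dd x\leq Ch^2$ for all small $h>0$.
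\end{prop}

\begin{proof}
Let $\eta\in\hold_c^\infty(\Omega)$ equal $1$ near $K$. For $|y|\leq1$ and small $h$, the map $\Phi_y(x)\coloneqq x-h\eta(x)y$ is a diffeomorphism of $\Omega$. Put $u_y\coloneqq u\circ\Phi_y$. By a change of variables, $F(\D u_y)(\Omega)$ is the energy of $u$ for the integrand $F(zA_y(x))/\det A_y(x)$, where
\[
A_y\coloneqq\nabla\Phi_y\circ\Phi_y^{-1}=I-h\,y\otimes\nabla\eta+O(h^2).
\]
By linear growth and \eqref{eq:tang}, the first two derivatives of $A\mapsto F(zA)/\det A$ near $I$ are bounded by $C(1+|z|)$. Therefore
\[
\frac{F(zA_y)}{\det A_y}+\frac{F(zA_{-y})}{\det A_{-y}}\leq2F(z)+Ch^2(1+|z|),
\]
and this inequality passes to the recession functions. Let $w\coloneqq\int u_y\,\rho(y)\dd y$. Since $\rho$ is even and $u$ is a local minimizer,
\[
\int F(\D u_y)(\Omega)\rho(y)\dd y\leq F(\D u)(\Omega)+Ch^2\leq F(\D w)(\Omega)+Ch^2.
\]
The measure $\int F(\D u_y)\rho(y)\dd y-F(\D w)$ is non-negative by Jensen's inequality. It has mass at most $Ch^2$, and it coincides with $J_h\Leb$ near $K$.
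\end{proof}

\section{Proof of Theorem~\ref{thm:structure}: Structure of the singular part}\label{sec:structure}

In this section, $F$ is tangentially elliptic and $u$ is a local minimizer. The quantities $z_h,p_h,J_h,a,\nu$ refer to $u$.

\subsection{An estimate for the direction of the gradient}

\begin{lem}\label{lem:angle}
Let $K\subset\Omega$ be compact. There is a constant $C$ such that, for all small $h$ and all measurable $\phi\geq0$ which vanish on $\{|z_h|<2R\}$,
\[
\int_K\phi\,|z_h||\nabla\hat z_h|\dd x\leq C\Big(\int_K\phi^4p_h\dd x\Big)^{\frac14}.
\]
\end{lem}

\begin{proof}
Fix $x$ with $|z_h(x)|\geq2R$. The matrix $|z_h|\partial_i\hat z_h$ at $x$ is the component of $\partial_i\rho_h*\D u$ orthogonal to $z_h(x)$. By the Cauchy--Schwarz inequality, \eqref{eq:gap} and Lemma~\ref{lem:bregman}\ref{it:B1},
\[
|z_h|^2|\nabla\hat z_h|^2\leq CJ_h\int\frac{|\nabla\rho_h|^2}{\rho_h}(x-y)\dd\big(|\D u|+|z_h(x)|\Leb\big)(y).
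\]
Put $P_h(x)\coloneqq h^{-n}|\D u|(\ball_h(x))$. Since $|\nabla\rho|^2/\rho\leq C\sqrt\rho$ and $|z_h|\leq p_h\leq CP_h$, the last integral is at most $Ch^{-2}(p_hP_h)^{1/2}$. Thus
\[
|z_h||\nabla\hat z_h|\leq C(h^{-2}J_h)^{\frac12}\,p_h^{\frac14}P_h^{\frac14}.
\]
The claim follows from H\"older's inequality, Proposition~\ref{prop:local} and $\int_KP_h\dd x\leq C$.
\end{proof}

\subsection{Curl-free fields}

\begin{prop}\label{prop:curl}
For every odd $f\in\hold^\infty(\Sp^{N-1})$, the measure $f(a)\nu|\D^su|$ is curl-free in $\Omega$.
\end{prop}

\begin{proof}
\emph{Step 1. Construction of the fields.} Extend $f$ as a $1$-homogeneous function. Then $\nabla f$ is even, $\nabla f(a)\cdot a=f(a)$ and $\nabla^2f(a)a=0$. The set $\mathcal R\coloneqq\{a\otimes\nu\colon|a|=|\nu|=1\}$ is a compact smooth submanifold of the unit sphere of $\R^{N\times n}$, and $A(a\otimes\nu)\coloneqq\nabla f(a)\in\R^N$ is well-defined and smooth on $\mathcal R$.

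We extend $A$ smoothly to the whole sphere, using the nearest point projection close to $\mathcal R$. At $\zeta=a\otimes\nu$, every directional derivative $\partial A(\zeta)$ then lies in the range of $\nabla^2f(a)$ and so is orthogonal to $a$. Consequently,
\begin{equation}\label{eq:A}
\zeta^\top A(\zeta)=f(a)\nu\ \text{ for }\zeta=a\otimes\nu,\qquad|\zeta^\top\partial A(\zeta)|\leq C\dist(\zeta,\mathcal R)\ \text{ for }|\zeta|=1,
\end{equation}
for derivatives in unit directions. Let $\varsigma\colon[0,\infty)\to[0,1]$ be continuous, zero on $[0,\frac12]$ and one on $[1,\infty)$. For $k\geq4R$ we define
\[
Y_k(z)\coloneqq(|z|-k)_+\,\hat z^\top A(\hat z),\qquad\phi_k(z)\coloneqq\varsigma\Big(\frac{|z|}k\Big)\Big(\dist(\hat z,\mathcal R)+\frac k{|z|}\Big)\leq4.
\]
The field $Y_k(z_h)$ is locally Lipschitz, and on $\{|z_h|>k\}$ it equals $z_h^\top A(\hat z_h)-k\hat z_h^\top A(\hat z_h)$. As the rows of $z_h$ are gradients, the curl of the first term only contains the entries of $z_h^\top\partial_i(A(\hat z_h))$. Hence \eqref{eq:A} gives
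\begin{equation}\label{eq:curl}
|\curl Y_k(z_h)|\leq C\phi_k(z_h)\,|z_h||\nabla\hat z_h|\qquad\text{a.e.}
\end{equation}

\emph{Step 2. Passage to the limit.} The recession function of $|z|\phi_k(z)$ vanishes on $\mathcal R$. By \eqref{eq:alberti} and \eqref{eq:moll}, we get for compact $K\subset\Omega$
\[
\limsup_{h\to0}\int_K\phi_k(z_h)^4p_h\dd x\leq C\limsup_{h\to0}\int_K|z_h|\phi_k(z_h)\dd x\leq C\int_{\{|\nabla u|>k/2\}}|\nabla u|\dd x\eqqcolon\epsilon_k.
\]
Also by \eqref{eq:moll}, $Y_k(z_h)$ converges to $Y_k(\nabla u)\Leb+f(a)\nu|\D^su|$. By \eqref{eq:curl} and Lemma~\ref{lem:angle}, the curl of this limit has mass at most $C\epsilon_k^{1/4}$ in the interior of $K$, with $C$ independent of $k$. As $k\to\infty$, we have $\epsilon_k\to0$ and $Y_k(\nabla u)\to0$ in $\lebe^1$. This proves the claim.
\end{proof}

\subsection{Disintegration and calibration}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
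On a simply connected Lipschitz domain, a finite curl-free measure is the gradient of a $\bv$-function. Thus \ref{it:grad} follows from Proposition~\ref{prop:curl} with linear $f$.

On \ref{it:lam}. We normalize $a(x)$ to lie in a Borel set which contains exactly one point of each antipodal pair. Let $\kappa$ be the image of $|\D^su|$ under $a(\cdot)$. Every bounded Borel function on this set has an odd extension, and so is an $\lebe^1(\kappa)$-limit of smooth odd functions. Hence Proposition~\ref{prop:curl} holds for all bounded Borel functions $f$.

We disintegrate $|\D^su|=\int\mathfrak m_a\dd\kappa(a)$, where $\mathfrak m_a$ is a probability measure concentrated on $\{x\colon a(x)=a\}$. Since $f$ is arbitrary, and since countably many test functions suffice, $\nu\mathfrak m_a$ is curl-free for $\kappa$-a.e.\ $a$. Thus $\nu\mathfrak m_a=\D v_a$ with $v_a\in\bv(\Omega)$, which gives \eqref{eq:split}.

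It remains to prove minimality. The field $\sigma\coloneqq\nabla F(\nabla u)$ is bounded and satisfies $\langle\sigma,\xi\rangle\leq H(\xi)$ for all $\xi$. Smooth variations of $u$ show that $\di\sigma=0$. For $\eta\in\hold_c^\infty(\Omega;[0,1])$, the variations $(1+t\eta)u$ give
\[
\int_\Omega\langle\sigma,\eta\nabla u+u\otimes\nabla\eta\rangle\dd x+\int_\Omega\eta\dd H(\D^su)=0.
\]
Subtracting $\int_\Omega\langle\sigma,\nabla(\eta u^{\rm ac})\rangle\dd x=0$, we arrive at
\begin{equation}\label{eq:calib}
\int_\Omega\eta\dd H(\D^su)=-\int_\Omega\langle\sigma,u^s\otimes\nabla\eta\rangle\dd x=\lim_{h\to0}\int_\Omega\eta\,\langle\rho_h*\sigma,\dd\D^su\rangle.
\end{equation}
On the other hand, every $v\in\bv(\Omega)$ satisfies
\begin{equation}\label{eq:calib2}
-\int_\Omega v\,\langle\sigma,a\otimes\nabla\eta\rangle\dd x=\lim_{h\to0}\int_\Omega\eta\,\langle\rho_h*\sigma,a\otimes\dd\D v\rangle\leq\int_\Omega\eta\dd H_a(\D v).
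\end{equation}
We take $v=v_a$ and integrate with respect to $\kappa$. By \eqref{eq:split}, \eqref{eq:calib} and dominated convergence, the two sides have the same integral. So, for $\kappa$-a.e.\ $a$, equality holds in \eqref{eq:calib2} for $v_a$ and all $\eta$ from a countable family exhausting $\Omega$. If $v-v_a$ has compact support, we choose such an $\eta$ which equals $1$ near this support. The left-hand side of \eqref{eq:calib2} is then the same for $v$ and $v_a$, and so $H_a(\D v_a)(\Omega)\leq H_a(\D v)(\Omega)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: No ellipticity threshold}\label{sec:main}

We now work under the hypotheses of Theorem~\ref{thm:main} and fix a relaxed minimizer $u$. Sections~\ref{sec:visc} and~\ref{sec:cacc} provide approximations with tangential second order bounds. Section~\ref{sec:flux} shows that the singular part has no flux through the boundary. The sign of the curvature of $\partial\Omega$ enters only in Section~\ref{sec:conclusion}.

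\subsection{Penalized viscosity approximations}\label{sec:visc}
Relaxed minimizers need not be unique, so the approximation has to select $u$. Instead of Ekeland's principle as in \cite{BGS,BS13}, we use a penalization by $W(y)\coloneqq\sqrt{1+|y|^2}-1$. We choose, in this order,
\begin{itemize}
\item $w_j\in\hold^\infty(\overline\Omega;\R^N)$ with $w_j\to u$ in $\lebe^1$,
\item $\alpha_j\in(0,1)$ with $\alpha_j\int_\Omega|\nabla w_j|^2\dd x\leq1$,
\item $v_j\in u_0+\hold_c^\infty(\Omega;\R^N)$ with $\|v_j-u\|_{\lebe^1}\leq1/j$ and $\FF[v_j]\leq\FR[u]+\alpha_j/j$,
\item $\varepsilon_j\in(0,1)$ with $\varepsilon_j\int_\Omega|\nabla v_j|^2\dd x\leq\alpha_j/j$.
\end{itemize}
Put $F_j(z)\coloneqq F(z)+\frac{\varepsilon_j}2|z|^2$, and let $u_j$ be the minimizer of
\[
v\mapsto\int_\Omega F_j(\nabla v)+\alpha_jW(v-w_j)\dd x\qquad\text{in }u_0+\sobo_0^{1,2}(\Omega;\R^N).
\]

\begin{lem}\label{lem:approx}
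As $j\to\infty$, we have $u_j\stackrel{*}{\rightharpoonup}u$ in $\bv(\Omega;\R^N)$, $\varepsilon_j\int_\Omega|\nabla u_j|^2\dd x\to0$, and $F(\nabla u_j)\Leb\stackrel{*}{\rightharpoonup}F(\D u)$ in $\Omega$.
\end{lem}

\begin{proof}
Comparison with $v_j$ gives
\[
\big(\FF[u_j]-\FR[u]\big)+\frac{\varepsilon_j}2\int_\Omega|\nabla u_j|^2\dd x+\alpha_j\int_\Omega W(u_j-w_j)\dd x\leq\alpha_j\Big(\frac2j+\|v_j-w_j\|_{\lebe^1}\Big).
\]
By \eqref{eq:rep} and minimality, all three terms on the left are non-negative, so each is $o(\alpha_j)$. Together with \eqref{eq:coercive}, this proves the first two claims. On a ball containing $\overline\Omega$, the total masses of $F(\D\bar u_j)$ converge to that of $F(\D\bar u)$, and lower semicontinuity holds on every open subset. This implies the third claim, see \cite[Prop.~1.80]{AFP}.
\end{proof}

From now on we mostly suppress the index $j$ and write
\[
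z\coloneqq\nabla u_j,\quad\theta\coloneqq|z|,\quad\Theta\coloneqq1+\theta+\varepsilon_j\theta^2,\quad\sigma\coloneqq\nabla F_j(z),\quad g\coloneqq\alpha_j\nabla W(u_j-w_j).
\]
Constants never depend on $j$. We have $\int_\Omega\Theta\dd x\leq C$, $\di\sigma=g$ and $|g|\leq1$. Since $F_j$ is uniformly convex with bounded Hessian, the classical difference quotient method gives $u_j\in\sobo^{2,2}(\Omega;\R^N)$, see \cite[Ch.~8]{Giu03}. By \eqref{eq:tang}, for all $\xi$,
\begin{equation}\label{eq:sigma}
(1+\theta)|\sigma|\leq C\Theta,\qquad(1+\theta)|\nabla^2F_j(z)\xi|\leq C\,\Theta^{\frac12}\langle\nabla^2F_j(z)\xi,\xi\rangle^{\frac12}.
\end{equation}

\subsection{A tangential Caccioppoli-type inequality}\label{sec:cacc}

\begin{lem}\label{lem:cacc}
Let $X\in\hold^\infty(\overline\Omega;\R^n)$ be tangent to $\partial\Omega$, and put $E_X\coloneqq\langle\nabla^2F_j(z)\partial_Xz,\partial_Xz\rangle$. Then $\int_\Omega E_X\dd x\leq C$.
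\end{lem}

\begin{proof}
We test $\di\sigma=g$ with $\partial_X\varphi$, where $\varphi\in\hold_c^\infty(\Omega;\R^N)$. With $M\coloneqq(\di X)I-\nabla X^\top$, an integration by parts yields
\[
\int_\Omega\langle\partial_X\sigma+\sigma M,\nabla\varphi\rangle\dd x=-\int_\Omega(\partial_Xg+g\di X)\cdot\varphi\dd x.
\]
By density we may insert $\varphi=\partial_X(u_j-u_0)\in\sobo_0^{1,2}(\Omega;\R^N)$. As $0\leq\nabla^2W\leq I$,
\[
-\partial_Xg\cdot\varphi=-\alpha_j\nabla^2W(u_j-w_j)\big(\varphi+\partial_X(u_0-w_j)\big)\cdot\varphi\leq\alpha_j|\partial_X(u_0-w_j)|^2.
\]
So the right-hand side is at most $C$, by the choice of $\alpha_j$. On the left-hand side we have $|\nabla\varphi-\partial_Xz|\leq C(1+\theta)$ and $\langle\partial_X\sigma,\partial_Xz\rangle=E_X$. In the term $\langle\sigma M,\partial_Xz\rangle$ we integrate by parts along $X$, which produces no boundary term. Using \eqref{eq:sigma}, we obtain
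\[
\int_\Omega E_X\dd x\leq C+C\int_\Omega(1+\theta)(|\sigma|+|\partial_X\sigma|)\dd x\leq C+C\int_\Omega\Theta+(\Theta E_X)^{\frac12}\dd x.
\]
Young's inequality completes the proof.
\end{proof}

\subsection{The singular flux through the boundary}\label{sec:flux}
Let $d\coloneqq\dist(\cdot,\partial\Omega)$ and $\Omega_t\coloneqq\{x\in\Omega\colon d(x)<t\}$. Fix $r_0>0$ such that $d$ is smooth on $\overline{\Omega_{2r_0}}$. In $\Omega_{r_0}$ we put
\[
\nn\coloneqq\nabla d,\qquad\Pi\coloneqq I-\nn\otimes\nn,\qquad\partial_l'\coloneqq\partial_{\Pi e_l},\qquad\nabla'\coloneqq(\partial_1',\dots,\partial_n'),
\]
and note that $\partial_\nn\nn=0$. Lemma~\ref{lem:cacc}, applied to cut-offs of the fields $\Pi e_l$, shows that $E\coloneqq\sum_lE_{\Pi e_l}$ satisfies $\int_{\Omega_{r_0}}E\dd x\leq C$. Hence $G\coloneqq\Theta+(\Theta E)^{1/2}$ satisfies
\begin{equation}\label{eq:G}
\int_UG\dd x\leq C\Big(\int_U\Theta\dd x\Big)^{\frac12}\qquad\text{for all measurable }U\subset\Omega_{r_0}.
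\end{equation}

The absolute and relative sizes of the tangential gradient are $m\coloneqq|z\Pi|$ and $\delta\coloneqq m/\theta$. We cannot estimate $\partial_\nn\delta$. As a substitute for $\delta^2$ we use
\[
\beta\coloneqq\min_{a\in\Sp^{N-1}}\beta_a,\qquad\beta_a\coloneqq H(a\otimes\nn)-a\cdot\sigma\nn.
\]
This is a Lipschitz function of $\nn$ and the normal stress $\sigma\nn$, whose normal derivative is controlled by the equation. In particular $\beta\in\sobo^{1,2}(\Omega_{r_0})$, and clearly $\beta\leq C$.

Given $0<\tau<1$, we call $k$ \emph{admissible for $\tau$} if $k\geq\max\{R,\|\nabla u_0\|_{\lebe^\infty}\}$ and $\omega(k)\leq\tau^2/2$. We then set
\[
\chi_\tau\coloneqq\big(\sqrt{\beta_+}-\tau\big)_+,\qquad S_{\tau,k}\coloneqq\{x\in\Omega_{r_0}\colon\beta>\tau^2,\ m>k\}.
\]
Below, $C$ is independent of $\tau$, $k$ and $t$, whereas $C_\tau$ may depend on $\tau$ and $k$.

\begin{lem}\label{lem:transport}
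If $k$ is admissible for $\tau$ and $0<t\leq r_0$, then
\[
\frac1t\int_{\Omega_t}\chi_\tau\,(m-k)_+\dd x\leq C\Big(\int_{\Omega_t\cap S_{\tau,k}}\theta\dd x\Big)^{\frac12}+C_\tau\Big(\int_\Omega\varepsilon_j\theta^2\dd x\Big)^{\frac12}.
\]
\end{lem}

\begin{proof}
Write $\chi=\chi_\tau$, $S=S_{\tau,k}$ and $S_1\coloneqq S\cap\{\varepsilon_j\theta\leq\tau^2\}$. Pointwise statements hold almost everywhere, with approximate derivatives.

\emph{Step 1. The size of $\beta$.} Let $\theta\geq k$, and choose $a\in\Sp^{N-1}$ with $z\nn=|z\nn|a$. Then $|a\otimes\nn-\hat z|^2\leq2\delta^2$, and the viscous contribution $-\varepsilon_ja\cdot z\nn$ to $\beta_a$ is non-positive. So \eqref{eq:H1} gives $\beta\leq\Lambda\delta^2+\tau^2/2$, whence
\begin{equation}\label{eq:upper}
\tau^2<\beta\leq2\Lambda\delta^2\quad\text{and}\quad\chi\leq C\delta\qquad\text{on }S.
\end{equation}
If $\theta\geq k$ and $\varepsilon_j\theta\leq\tau^2$, then $|\sigma-\nabla H(z)|\leq2\tau^2$. In this case, \eqref{eq:H1} gives for all $a\in\Sp^{N-1}$
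\begin{equation}\label{eq:lower}
\beta_a\geq\tfrac\lambda2|a\otimes\nn-\hat z|^2-2\tau^2\geq\tfrac\lambda2\delta^2-2\tau^2.
\end{equation}

\emph{Step 2. The derivatives of $\chi$.} At a given point, let $a$ realize the minimum in the definition of $\beta$, and put $\zeta\coloneqq a\otimes\nn$. The non-negative function $\beta_a-\beta$ vanishes at this point, so $\nabla\beta=\nabla\beta_a$ there. Using $\di\sigma=g$, we find
\begin{equation}\label{eq:dbeta}
\begin{split}
\partial_l'\beta&=\langle\nabla H(\zeta)-\sigma,a\otimes\partial_l'\nn\rangle-\langle\nabla^2F_j(z)\partial_l'z,\zeta\rangle,\\
\partial_\nn\beta&=-a\cdot(\partial_\nn\sigma)\nn=a\cdot\Big(\sum\nolimits_l(\partial_l'\sigma)e_l-g\Big).
\end{split}
\end{equation}
By \eqref{eq:sigma}, it follows that $\theta|\nabla\beta|\leq CG$.

On $S_1$, the tangential derivatives are smaller. Indeed, there \eqref{eq:lower} gives $\delta^2\leq|\zeta-\hat z|^2\leq C\beta$, and so $|\nabla H(\zeta)-\sigma|\leq C\sqrt\beta$. Moreover,
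\[
\theta\langle\nabla^2F_j(z)\zeta,\zeta\rangle\leq2\theta\langle\nabla^2F_j(z)\hat z,\hat z\rangle+C|\zeta-\hat z|^2\leq3\tau^2+C\beta\leq C\beta.
\]
The Cauchy--Schwarz inequality in \eqref{eq:dbeta} now yields $\theta|\nabla'\beta|\leq C\sqrt\beta\,G$ on $S_1$. Since $\nabla\chi=\nabla\beta/(2\sqrt\beta)$ on $S$ and $m=\delta\theta$, we conclude that
\begin{equation}\label{eq:dchi}
m|\partial_\nn\chi|+\theta|\nabla'\chi|\leq
\begin{cases}CG&\text{on }S_1,\\ C_\tau G&\text{on }S\setminus S_1.\end{cases}
\end{equation}

\emph{Step 3. A transport equation for $m$.} On $\{m>k\}$ we define the tangential field
\[
\bb\coloneqq\frac{(z\Pi)^\top z\nn}{m^2}=\frac{(\hat z\Pi)^\top\hat z\nn}{|\hat z\Pi|^2},\qquad|\bb|\leq\frac1\delta.
\]
Write $\partial_l'z=s_lz+\xi_l$ with $s_l\in\R$ and $\xi_l=\theta\,\partial_l'\hat z$ orthogonal to $z$. The lower bound in \eqref{eq:tang} gives $|\xi_l|\leq CG$, whereas nothing is known about $s=(s_1,\dots,s_n)$. As $\bb\cdot\nn=0$ and $\partial_\nn\nn=0$, we have $\di\bb=\sum_l\partial_l'\bb_l$. Since $\bb$ depends on $z$ only through $\hat z$,
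\begin{equation}\label{eq:divb}
\theta\,|\di(\nn-\bb)|\leq CG/\delta^2.
\end{equation}
By the symmetry of $\nabla^2u_j$, we have $(\partial_\nn z)\Pi e_l=(\partial_l'z)\nn$. Hence
\[
\partial_\nn m=\frac1m\sum_l(z\Pi e_l)\cdot(\partial_l'z)\nn=m\,\bb\cdot s+O(G),\qquad\partial_l'm=m\,s_l+O(G).
\]
In the derivative of $m$ along $\nn-\bb$, the terms containing $s$ cancel, and so
\begin{equation}\label{eq:dm}
|(\nn-\bb)\cdot\nabla m|\leq CG/\delta.
\end{equation}

\emph{Step 4. Conclusion.} Consider the vector field
\[
V\coloneqq\chi\,(m-k)_+\,(\nn-\bb).
\]
The factor $(m-k)_+(\nn-\bb)$ is a locally Lipschitz function of $(x,z)$. It is bounded by $2\theta$, and its gradient is bounded by $C(1+\theta)(1+\theta+|\nabla z|)$. As $\chi\in\sobo^{1,2}\cap\lebe^\infty$, we get $V\in\sobo^{1,1}(\Omega_{r_0};\R^n)$. On $\partial\Omega$ we have $m=|\nabla u_0\Pi|\leq k$, so $V\cdot\nn=\chi(m-k)_+$ has zero trace. Therefore
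\[
\frac1t\int_{\Omega_t}\chi\,(m-k)_+\dd x=\int_{\Omega_t}\Big(1-\frac dt\Big)\di V\dd x.
\]
Outside of $S$, $\di V=0$. On $S$,
\[
|\di V|\leq m|\partial_\nn\chi|+\theta|\nabla'\chi|+\chi\,|(\nn-\bb)\cdot\nabla m|+\chi\,\delta\theta\,|\di(\nn-\bb)|.
\]
By \eqref{eq:upper} and \eqref{eq:dchi}--\eqref{eq:dm}, this is at most $CG$ on $S_1$ and at most $C_\tau G$ on $S\setminus S_1$. Finally, $\Theta\leq3\theta$ on $S_1$ and $\Theta\leq C_\tau\varepsilon_j\theta^2$ on $S\setminus S_1$. The lemma follows from \eqref{eq:G}.
\end{proof}

\begin{prop}[Vanishing singular flux]\label{prop:flux}
With $\D^su=a\otimes\nu\,|\D^su|$, we have
\[
\lim_{t\to0}\frac1t\int_{\Omega_t}|\Pi\nu|^2\dd|\D^su|=0.
\]
\end{prop}

\begin{proof}
Fix $0<t<r_0$ and $0<\tau<1$, and let $k$ be such that $k/2$ is admissible for $\tau/2$. Put $\mathcal M(t)\coloneqq F(\D u)(\{x\in\Omega\colon d(x)\leq t\})$, which tends to $0$ with $t$.

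\emph{Step 1. Upper bound.} On $S_{\tau,k}$ we have $\chi_{\tau/2}\geq\tau/2$ and, by \eqref{eq:upper}, $m-k/2\geq m/2\geq c\tau\theta$. Lemma~\ref{lem:transport} for the pair $(\tau/2,k/2)$ thus gives
\[
\int_{\Omega_s\cap S_{\tau,k}}\theta\dd x\leq C_\tau s\qquad\text{for }0<s<t.
\]
On the compact set $\{s\leq d\leq t\}$ we use $\gamma\theta\leq F(z)$ and Lemma~\ref{lem:approx}. Letting $s\to0$, we obtain $\limsup_j\int_{\Omega_t\cap S_{\tau,k}}\theta\dd x\leq\mathcal M(t)/\gamma$. Let $\mathfrak m_\tau$ be a weak* limit in $\Omega_{r_0}$ of a subsequence of the measures $\chi_\tau(m-k)_+\Leb$. Lemmas~\ref{lem:approx} and~\ref{lem:transport} imply
\begin{equation}\label{eq:mtau}
\mathfrak m_\tau(\Omega_t)\leq Ct\,\mathcal M(t)^{\frac12}.
\end{equation}

\emph{Step 2. Lower bound.} Let $\psi(x,z)\coloneqq|z\Pi(x)|^2/|z|$, so that $\psi(\cdot,\nabla u_j)=\delta m$. Where $m>k$ and $\varepsilon_j\theta\leq\tau^2$, \eqref{eq:lower} gives $\delta\leq C(\chi_\tau+\tau)$. Hence, in all of $\Omega_{r_0}$,
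\[
\psi(\cdot,z)\leq C\chi_\tau(m-k)_++C\tau\theta+k+\tau^{-2}\varepsilon_j\theta^2.
\]
The function $\psi(x,\cdot)$ is $1$-homogeneous and smooth away from $0$. By \eqref{eq:H2}, there is a constant $L$ such that $\psi(x,\cdot)+LH$ is convex for all $x$. Moreover, $H(z)\leq F(z)+\tau|z|+C_\tau$. We add $LH(z)$ to both sides, multiply by a non-negative function in $\hold_c(\Omega_{r_0})$ and let $j\to\infty$. Lower semicontinuity and Lemma~\ref{lem:approx} yield
\[
(\psi+LH)(\D u)\leq C\mathfrak m_\tau+(L+C\tau)F(\D u)+C_\tau\Leb\qquad\text{as measures on }\Omega_{r_0}.
\]
We restrict this to a Lebesgue null set which carries $\D^su$. There $F(\D u)=H(\D u)$, so the terms with the factor $L$ cancel. By \eqref{eq:mtau},
\[
\int_{\Omega_t}|\Pi\nu|^2\dd|\D^su|\leq Ct\,\mathcal M(t)^{\frac12}+C\tau.
\]
We send $\tau\to0$, divide by $t$, and then send $t\to0$.
\end{proof}

\subsection{Convexity of the domain and the proof of Theorem~\ref{thm:main}}\label{sec:conclusion}

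\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa$ and $v_a$ be as in Theorem~\ref{thm:structure}, so that $\D v_a=\nu|\D v_a|$. For $\kappa$-a.e.\ $a$, the first inner variation of the local minimizer $v_a$ vanishes:
\begin{equation}\label{eq:stat}
\int_\Omega H_a(\nu)\di X-\nu\cdot\nabla X\,\nabla H_a(\nu)\dd|\D v_a|=0\qquad\text{for all }X\in\hold_c^1(\Omega;\R^n).
\end{equation}
We insert $X=f(d)\nabla H_a(\nn)$ with $0\leq f\in\hold^1_c((0,r_0))$. The integrand becomes $f'(d)\,\mathrm I+f(d)\,\mathrm{II}$, where
\begin{align*}
\mathrm I&\coloneqq H_a(\nu)H_a(\nn)-\big(\nu\cdot\nabla H_a(\nn)\big)\big(\nn\cdot\nabla H_a(\nu)\big),\\
\mathrm{II}&\coloneqq H_a(\nu)\operatorname{tr}\big(\nabla^2H_a(\nn)\nabla^2d\big)-\nu\cdot\nabla^2H_a(\nn)\,\nabla^2d\,\nabla H_a(\nu).
\end{align*}
We claim that, uniformly in $a$,
\begin{equation}\label{eq:I-II}
c|\Pi\nu|^2\leq\mathrm I\leq C|\Pi\nu|^2,\qquad\mathrm{II}\leq C|\Pi\nu|^2.
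\end{equation}
Since $H$ is even, \eqref{eq:H1} applied to $\pm a\otimes\nu$ and $a\otimes\nn$ gives
\[
|\nu\cdot\nabla H_a(\nn)|\leq H_a(\nu)-\tfrac\lambda2|\Pi\nu|^2,\qquad|\nn\cdot\nabla H_a(\nu)|\leq H_a(\nn).
\]
This proves the lower bound for $\mathrm I$. As $\mathrm I$ is even in $\nu$, we may assume $\nu\cdot\nn\geq0$ for the upper bound. Then $|\nu-\nn|^2\leq2|\Pi\nu|^2$, and the bound follows from the second inequality in \eqref{eq:H1}. Finally, $\Omega$ is convex, and so $\nabla^2d\leq0$. By \eqref{eq:H2} and $\nabla^2d\,\nn=0$, the trace in $\mathrm{II}$ is at most $-\lambda|\nabla^2d|$, and $|\nabla^2H_a(\nn)\nu|\leq\Lambda|\Pi\nu|$. Hence $\mathrm{II}\leq(-c+C|\Pi\nu|)|\nabla^2d|\leq C|\Pi\nu|^2$, and \eqref{eq:I-II} is proved.

For $0<t<r<r_0$, we take $f(s)=\eta_t(s)(r-s)_+^2$. Here $\eta_t$ is smooth, vanishes on $[0,t/2]$, equals $1$ on $[t,\infty)$ and satisfies $0\leq\eta_t'\leq C/t$. If $r$ is fixed small enough, \eqref{eq:stat} and \eqref{eq:I-II} give
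\[
\int_\Omega\eta_t(d)(r-d)_+|\Pi\nu|^2\dd|\D v_a|\leq\frac Ct\int_{\Omega_t}|\Pi\nu|^2\dd|\D v_a|.
\]
We integrate with respect to $\kappa$ and let $t\to0$. By \eqref{eq:split} and Proposition~\ref{prop:flux}, it follows that $\nu=\pm\nn$ holds $|\D^su|$-a.e.\ in $\Omega_r$.

Lastly, we insert $X(x)=\eta_t(d(x))\,x$ with $t<r$ into \eqref{eq:stat}. The integrand is
\[
(n-1)\eta_t(d)H_a(\nu)+\eta_t'(d)\Big(H_a(\nu)\,x\cdot\nn-(x\cdot\nu)\big(\nn\cdot\nabla H_a(\nu)\big)\Big),
\]
and the bracket vanishes where $\nu=\pm\nn$. Thus $\int_\Omega\eta_t(d)\dd|\D v_a|=0$ for all $t<r$ and $\kappa$-a.e.\ $a$. By \eqref{eq:split}, $\D^su=0$, and the proof is complete.
\end{proof}

\section{Proof of Theorem~\ref{thm:main2}: No gap condition}\label{sec:main2}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $u$ be a relaxed minimizer, which exists by Proposition~\ref{prop:global}. We show that $\D^s\bar u=0$ in $\R^n$. Let $z_h,p_h,J_h$ refer to $\bar u$. For $L>1$ we put
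\[
b_h\coloneqq\rho_h*(1+|\nabla\bar u|),\qquad s_h\coloneqq\rho_h*|\D^s\bar u|,\qquad U_h\coloneqq\{x\in\Omega+\ball_h(0)\colon|z_h|\geq4Lb_h\}.
\]

\emph{Step 1. The set $U_h$ is small.} Let $x\in U_h$. By Chebyshev's inequality, the points $y$ with $1+|\nabla\bar u(y)|\leq2b_h(x)$ carry at least half of the measure $\rho_h(x-y)\dd y$. At these points,
\[
|z_h(x)-\nabla\bar u(y)|\geq2Lb_h(x)\geq L(1+|\nabla\bar u(y)|).
\]
By \eqref{eq:gap} and Lemma~\ref{lem:bregman}\ref{it:B2}, $J_h\geq\frac\lambda8\log L$ on $U_h$. So \eqref{eq:global} gives
\begin{equation}\label{eq:small}
\Leb(U_h)\leq\frac{Ch}{\log L},
\end{equation}
with $C$ independent of $h$ and $L$.

\emph{Step 2. The set $U_h$ carries the singular part.} The function $s_h$ vanishes outside of $\Omega+\ball_h(0)$, and $s_h\leq p_h$. Hence
\[
s_h\leq\min\{s_h,4Lb_h\}+(p_h-|z_h|)\qquad\text{outside of }U_h.
\]
We have $s_h\to0$ almost everywhere, and $(b_h)$ converges in $\lebe^1_{\rm loc}$. Together with \eqref{eq:moll}, this shows for every fixed $L$ that
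\begin{equation}\label{eq:carry}
\int_{\R^n\setminus U_h}s_h\dd x\to0\qquad\text{as }h\to0.
\end{equation}

\emph{Step 3. Conclusion.} Suppose that $\D^s\bar u\neq0$. By \eqref{eq:density}, a suitable restriction $\mathfrak m\neq0$ of $|\D^s\bar u|$ satisfies $\mathfrak m(\ball_r(x))\leq Mr^{n-1}$ for some $M$ and all $x$ and $r$. Then $\rho_h*\mathfrak m\leq\min\{s_h,CM/h\}$, and \eqref{eq:small} and \eqref{eq:carry} yield
\[
\mathfrak m(\R^n)=\lim_{h\to0}\int_{U_h}\rho_h*\mathfrak m\dd x\leq\frac{CM}{\log L}.
\]
For large $L$, this is a contradiction.

Thus $\bar u\in\sobo^{1,1}(\R^n;\R^N)$, which means that $u\in u_0+\sobo_0^{1,1}(\Omega;\R^N)$. By \eqref{eq:rep}, $\FR$ coincides with $\FF$ on this class. So $u$ minimizes $\FF$ there, and it is unique by the strict convexity of $F$.
\end{proof}

\section{Appendix}\label{sec:appendix}

\subsection{On the hypotheses of Theorem~\ref{thm:main}}
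Let $n=2$, $N=1$ and $F(z)=f(|z|)$, where $f$ is smooth, even and convex with $f(t)=|t|$ for $|t|\geq1$. Then \eqref{eq:tang} and \eqref{eq:asym} hold. For linear growth, the representation \eqref{eq:rep} is valid on all Lipschitz domains and for all $\sobo^{1,1}$-data \cite{Bil03,GMS}. Since $F(z)\geq z_2$, every $v\in\bv(\Omega)$ satisfies
\[
F(\D\bar v)(\overline\Omega)\geq\D_2\bar v(\overline\Omega)=\int_\Omega\partial_2u_0\dd x.
\]
Equality holds, so that $v$ is a relaxed minimizer, if $\D\bar v=e_2\mathfrak m$ on $\overline\Omega$ with a measure $\mathfrak m\geq\mathscr L^2$.

\emph{H\"older data do not suffice.} Let $\Omega$ be the unit disc, $0<\alpha<1$, and let $g\in\hold^{0,\alpha}([-1,1])$ be non-constant and non-decreasing with $g'=0$ almost everywhere. Then $u=x_2+g(x_2)$ is a relaxed minimizer for its own boundary values, and it has a Cantor part.

\emph{Convexity cannot be dropped.} Let $\Omega$ be a smooth domain consisting of a wide base in $\{x_2<0\}$ and a narrower tower on top of it. We arrange that $\partial\Omega\cap\{x_2=0\}$ consists of two segments with outer normal $e_2$, one on either side of the tower. There is a smooth $u_0$ which equals $x_2$ on $\partial\Omega\cap\{x_2<0\}$, equals $x_2+1$ on $\partial\Omega\cap\{x_2>0\}$, and has values in $[0,1]$ on the two segments. The function $u=x_2+\mathbf 1_{\{x_2>0\}}$ satisfies the above criterion, and it jumps inside $\Omega$.

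\subsection{On the bound $\mu\leq2$ in Theorem~\ref{thm:main2}}
The following is the classical catenoid argument, compare \cite{BBM}. Let $\mu>2$, $N=1$ and $F(z)=f(|z|)$, where $f>0$ is even, $f''(t)=c(1+t^2)^{-\mu/2}$ and $f'(\infty)=1$. Let $b$ be the radial function on $\{1<|x|<2\}$ with $\nabla F(\nabla b)=-x/|x|^n$ and $b=0$ for $|x|=2$. Near the unit sphere, $|\nabla b|$ is comparable to $(|x|-1)^{-1/(\mu-1)}$. So $b\geq0$ is bounded and of class $\sobo^{1,1}$.

Let $\Omega\subset\{1<|x|<2\}$ be star-shaped with respect to a ball, and such that $\partial\Omega$ contains an open piece $\Sigma$ of the unit sphere. Let $u_0$ be smooth, vanish on $\partial\Omega\setminus\Sigma$ and exceed $\sup b$ somewhere on $\Sigma$. For every $u\in u_0+\sobo_0^{1,1}(\Omega)$, \eqref{eq:rep}, strict convexity and the divergence theorem give
\[
\FR[\min\{u,b\}]-\FR[u]<-\int_\Omega\nabla F(\nabla b)\cdot\nabla(u-b)_+\dd x+\int_\Sigma(u_0-b)_+\dd\mathscr H^{n-1}=0.
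\]
Hence no relaxed minimizer belongs to $u_0+\sobo_0^{1,1}(\Omega)$.

\end{document}
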